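\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\newword}[1]{\textbf{#1}}

\title[Borel modules via Mirkovi\'c--Vilonen polytopes]{Characters of Borel modules as integer point transforms of Mirkovi\'c--Vilonen polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weights of every Borel module generated by a weight vector, in every finite Lie type: they are all the lattice points in an explicit union of Mirkovi\'c--Vilonen polytopes. In particular, each element of the dual canonical, dual semicanonical or Mirkovi\'c--Vilonen basis generates a module whose character is a positively weighted integer point transform of its polytope. We also show that the dimension vectors of the submodules of any module over a Dynkin preprojective algebra fill their convex hull. Consequences include integer decomposition for Mirkovi\'c--Vilonen polytopes and a description of the torus fixed points of all Mirkovi\'c--Vilonen cycles.
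\end{abstract}

\maketitle

\section{Introduction}

Many polynomials in algebraic combinatorics are characters of modules over a Borel subgroup. Schubert and key polynomials are two examples, and Monical, Tokcan and Yong \cite{MTY} conjectured that both have saturated Newton polytopes. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved this for the dual characters of all flagged Weyl modules. They wrote the Newton polytope as a Minkowski sum of matroid polytopes and applied the integer decomposition theorem for polymatroids \cite[Corollary 46.2c]{Schrijver}.

Later work has treated one family of modules at a time. In type $A$, saturation for Schubert and key polynomials has been strengthened to the Lorentzian property \cite{HMMS,NW}, and Ye \cite{Ye} proved saturation for intersections of Demazure and opposite Demazure crystals. Besson, Jeralds and Kiers \cite{BJK} proved that Demazure characters are saturated in the classical types and, by computer, in types $F_4$ and $G_2$. In \cite{BJK2} they report a verification for $E_6$ and list $E_7$, $E_8$ and a uniform proof as open. Demazure polytopes are special Mirkovi\'c--Vilonen (MV) polytopes. There is one MV polytope for each element of the canonical basis, and it is known to be the convex hull of the weights of the module generated by the dual basis element \cite{Baumann,TW}. This says nothing about which of its lattice points occur.

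Our main result, Theorem \ref{thm:main}, describes the weights of an arbitrary Borel module. If $v$ has weight $\lambda$, then the weights of the module generated by $v$ are exactly the lattice points of the polytopes $\lambda+P$, where $P$ runs over the MV polytopes whose canonical basis element does not annihilate $v$. The proof is the same in all finite types. It shows that every lattice point of every MV polytope occurs, and it gives an integer decomposition theorem for these polytopes. The saturation theorem of \cite{FMS} and the conjecture of \cite{BJK} are special cases.

The source of these results is a property of the enveloping algebra (Theorem \ref{thm:factor}): an element factors through a given weight as soon as it factors through every half-space containing that weight. To prove it we first show that the dimension vectors of the submodules of any preprojective module form a saturated set (Theorem \ref{thm:prep}). The convex hulls of these sets were studied by Baumann, Kamnitzer and Tingley \cite{BKT}, and Fei \cite{Fei} proved a saturation theorem for rigid representations of acyclic quivers. We use the reflection functors of Baumann and Kamnitzer \cite{BK} and, as in \cite{BJK}, we work along root strings.

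Section \ref{sec:bg} collects the background. We treat preprojective modules in Section \ref{sec:prep}, and Borel modules and the corollaries in Section \ref{sec:borel}.

\section{Background}
\label{sec:bg}

Here we fix notation for roots, Borel modules, MV polytopes and preprojective algebras, and state the known results that we need.

\subsection{Roots and saturated sets}
Let $G$ be a connected complex reductive group with Borel subgroup $B$. Write $\Phi^+$ for the positive roots, $\alpha_i$ for the simple roots, $s_i$ for the simple reflections and $Q$ for the root lattice. Let $\N=\{0,1,2,\ldots\}$ and $Q_+=\sum_i\N\alpha_i$. The height $\hgt$ is the linear functional equal to $1$ on every simple root, and $(\ ,\ )$ is an inner product invariant under the Weyl group.

A set $X\subseteq Q$ is \newword{saturated} if it contains every point of $Q$ in its convex hull. A character has \newword{saturated Newton polytope (SNP)} if its support is a translate of a saturated set. For a weight $\lambda$ and a polytope $P\subseteq Q\otimes\mathbb R$, the \newword{lattice points} of $\lambda+P$ are the points of $\lambda+(P\cap Q)$. A \newword{half-space} is a set $\{x\in Q:\gamma(x)\geq c\}$, where $\gamma$ is a real linear functional and $c\in\mathbb R$.

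\subsection{Borel modules}
Let $\mathfrak n$ be the nilradical of the Lie algebra of $B$, with root vectors $E_\beta$ for $\beta\in\Phi^+$. Its enveloping algebra $U=\bigoplus_{d\in Q}U_d$ is graded, and $U_d=0$ unless $d\in Q_+$. By a \newword{Borel module} we mean a $U$-module with a compatible decomposition into weight spaces. Every rational $B$-module is one.

\begin{definition}
For $d\in Q$ and $X\subseteq Q$, put
\[I_d(X)=\sum_{x\in X}U_{d-x}U_x\subseteq U_d.\]
We say that the elements of $I_d(X)$ \newword{factor through} $X$.
\end{definition}

The graded dual $A=\bigoplus_dU_d^*$ is the coordinate ring of the unipotent radical of $B$. It is a Borel module under $(uf)(u')=f(u'u)$, and $U_d^*$ has weight $-d$. The \newword{support} of $f\in U_d^*$ is
\[\supp(f)=\{e\in Q:\,U_ef\neq0\}=\{e\in Q:\,f(U_{d-e}U_e)\neq0\}.\]
Thus the weights of the module $Uf$ are the points of $-d+\supp(f)$.

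\subsection{Mirkovi\'c--Vilonen polytopes}
A \newword{convex order} is an ordering $\beta_1,\ldots,\beta_r$ of $\Phi^+$ that comes from a reduced word for the longest element of the Weyl group. If $\gamma$ is a linear functional, then $\{\beta\in\Phi^+:\gamma(\beta)>0\}$ is an inversion set. Any nested family of such sets consists of initial segments of a single convex order, and every initial segment is cut out by a functional that vanishes on no root. For a convex order and $n\in\N^r$, write
\[\mu_k(n)=n_1\beta_1+\cdots+n_k\beta_k,\qquad E^n=E_{\beta_r}^{n_r}\cdots E_{\beta_1}^{n_1}.\]
The monomials $E^n$ form a basis of $U$, and $E^n$ factors through each point $\mu_k(n)$.

\newword{MV polytopes} were introduced by Anderson \cite{Anderson}. We translate them so that their lowest vertex is $0$, and we call the highest vertex the \newword{weight}. We need only the following property.

\begin{theorem}[\cite{Kamnitzer}]\label{thm:mv}
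For each convex order there is a bijection $P\mapsto n(P)$ from the set of MV polytopes to $\N^r$ with the following property. If $0\leq k\leq r$ and $\gamma$ is positive on $\beta_1,\ldots,\beta_k$ and negative on $\beta_{k+1},\ldots,\beta_r$, then $\mu_k(n(P))$ is the unique point of $P$ at which $\gamma$ is maximal.
\end{theorem}

\subsection{Polytopal bases}

\begin{definition}
A \newword{polytopal basis} is a basis $\{f_P\}$ of $A$, indexed by the MV polytopes, such that $f_P\in U_d^*$ when $P$ has weight $d$, and $\supp(f_P)\subseteq P$. We write $\{G_P\}$ for the dual basis of $U$.
\end{definition}

\begin{theorem}[\cite{Baumann}; see also \cite{BK,BKK,TW}]\label{thm:bases}
The dual canonical basis at $q=1$, the MV basis and, in simply laced types, the dual semicanonical basis are polytopal.
\end{theorem}

Let $V(\lambda)$ be the irreducible $G$-module with highest weight $\lambda$. Send $v\in V(\lambda)$ to the function whose value at $u\in U$ is the coefficient of the highest weight vector in $uv$. This embeds $V(\lambda)$ in $A$ as a $U$-module. Up to scalars, it takes each extremal weight vector to an element of each basis in Theorem \ref{thm:bases} \cite[Section 2]{BKK}. The module generated by an extremal weight vector is a \newword{Demazure module}.

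\subsection{Preprojective modules}
Suppose first that the root system is simply laced. Replace each edge of the Dynkin diagram by two opposite arrows $a,\bar a$, and choose signs $\epsilon(a)=-\epsilon(\bar a)=\pm1$. A \newword{preprojective module} $M$ over a field $K$ consists of a finite-dimensional vector space $M_i$ for each vertex and a linear map $M_a:M_i\to M_j$ for each arrow $a:i\to j$, subject to the following relations. Put $\widetilde M_i=\bigoplus_{a:i\to j}M_j$, and let
\[\out=(M_a):M_i\to\widetilde M_i,\qquad \inn=(\epsilon(a)M_{\bar a}):\widetilde M_i\to M_i.\]
The relation at $i$ is $\inn\circ\out=0$. From now on, the word \emph{module} without qualification means a preprojective module.

The \newword{dimension vector} of $M$ is $\dv M=\sum_i(\dim M_i)\alpha_i$, and $S_i$ is the simple module with dimension vector $\alpha_i$. Define
\[S(M)=\{\dv N:\,N\text{ is a submodule of }M\}\subseteq Q.\]
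Intersecting with one summand and projecting to the other shows that $S(M\oplus M')=S(M)+S(M')$.

Crawley-Boevey \cite[Lemma 1]{CB} proved that, when roots have squared length $2$,
\[\dim\operatorname{Ext}^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\dv M,\dv N).\]
We use only this consequence:
\begin{equation}\label{eq:cb}
(\dv M,\dv N)>0\quad\Longrightarrow\quad\Hom(M,N)\neq0\ \text{ or }\ \Hom(N,M)\neq0.
\end{equation}

\subsection{Folding}\label{sec:fold}
Every finite root system comes from a simply laced Dynkin diagram with an automorphism $\sigma$ such that no edge joins two vertices in the same orbit \cite[Section 14.1]{Lusztig}. The indices $i$ are the orbits. The root $\alpha_i$ is the sum of the simple roots in the orbit, $s_i$ is the product of the corresponding commuting reflections, and $Q$ is the lattice of $\sigma$-invariant vectors.

Let $\sigma$ have order $m$, and choose $\sigma$-invariant signs $\epsilon$. Let $K$ be the field with $2^m$ elements and $\tau$ its Frobenius automorphism. If the root system is not simply laced, a \newword{module} will mean a preprojective module over $K$ for the unfolded diagram, together with $\tau$-semilinear maps $\psi:M_j\to M_{\sigma j}$ such that $\psi^m=1$ and $\psi M_a=M_{\sigma a}\psi$. Submodules and homomorphisms are required to respect $\psi$. Dimension vectors then lie in $Q$, and we define $S(M)$ as before.

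The module $S_i$ has a copy of $K$ at each vertex of the orbit $i$, and these copies are permuted by $\psi$. It is simple and has dimension vector $\alpha_i$. By Galois descent, the homomorphisms that commute with $\psi$ span all homomorphisms over $K$. Hence \eqref{eq:cb} remains true.

\section{Newton Polytopes of Preprojective Modules}
\label{sec:prep}

We begin by showing that $S(M)$ has no gaps in the direction of a simple root.

\begin{lemma}\label{lem:string}
If $x$ and $x+k\alpha_i$ belong to $S(M)$, then so does $x+j\alpha_i$ for every $0\leq j\leq k$.
\end{lemma}

\begin{proof}
By induction on $k$, it suffices to find one such $j$ with $0<j<k$ when $k\geq2$. Choose submodules $N_1$ and $N_2$ with dimension vectors $x+k\alpha_i$ and $x$, so that $N_0=N_1\cap N_2$ has the largest possible dimension. Put $L_1=N_1/N_0$ and $L_2=N_2/N_0$. Then $L_1\oplus L_2=(N_1+N_2)/N_0$.

Suppose that $\varphi:L_2\to L_1$ is a nonzero homomorphism. The submodule $\im\varphi\oplus\ker\varphi$ of $L_1\oplus L_2$ has the same dimension vector as $L_2$, and it meets $L_1$ nontrivially. Replacing $N_2$ by its preimage in $M$ would enlarge $N_0$. Hence $\Hom(L_2,L_1)=0$, and in the same way $\Hom(L_1,L_2)=0$.

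Let $b=\dv L_1$ and $c=\dv L_2$. By \eqref{eq:cb} we have $(b,c)\leq0$. Since $b=c+k\alpha_i\neq0$,
\[k(b,\alpha_i)=(b,b)-(b,c)>0.\]
Applying \eqref{eq:cb} again, we see that $S_i$ is a quotient or a submodule of $L_1$. In the first case $N_1$ has a submodule with dimension vector $x+(k-1)\alpha_i$. In the second, the preimage of $S_i\oplus L_2$ has dimension vector $x+\alpha_i$.
\end{proof}

The modules $M'$ and $M''$ in the next lemma are the images of $M$ under the reflection functors of \cite{BK}.

\begin{lemma}\label{lem:reflect}
For every module $M$ and index $i$ there are modules $M',M''$ and an integer $k\geq0$ such that
\begin{align*}
s_i\bigl(S(M)-\N\alpha_i\bigr)&=S(M')-k\alpha_i+\N\alpha_i,\\
s_i\bigl(S(M)+\N\alpha_i\bigr)&=S(M'')-\N\alpha_i.
\end{align*}
If $\alpha_i\notin S(M)$, then $k=0$.
\end{lemma}

\begin{proof}
Consider the simply laced case. The relations at vertices other than $i$ involve $M_i$ only through the endomorphism $\pi=\out\circ\inn$ of $\widetilde M_i$. Define $M'$ and $M''$ by replacing the factorization of $\pi$ through $M_i$ with the factorizations
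\[\widetilde M_i\twoheadrightarrow\operatorname{coker}(\out)\to\widetilde M_i
\qquad\text{and}\qquad
\widetilde M_i\to\ker(\inn)\hookrightarrow\widetilde M_i,\]
respectively. The relation at $i$ holds in both cases. Put $k=\dim\ker(\out)$. If $k>0$, then $S_i$ is a submodule of $M$.

Call a family of subspaces $(N_j\subseteq M_j)_{j\neq i}$ a \emph{frame} if it is stable under the arrows that avoid $i$, and the subspace $\widetilde N=\bigoplus_{a:i\to j}N_j$ is stable under $\pi$. The modules $M$, $M'$ and $M''$ have the same frames. A submodule of $M$ is a frame together with a subspace $N_i$ satisfying $\inn(\widetilde N)\subseteq N_i\subseteq\out^{-1}(\widetilde N)$, and similarly for $M'$ and $M''$.

Fix a frame, and put $p=\dim(\widetilde N\cap\im\out)$ and $q=\dim(\widetilde N\cap\ker\inn)$. The largest choice of $N_i$ in $M$ has dimension $k+p$, and the smallest choice in $M'$ has dimension $\dim\widetilde N-p$. The smallest choice in $M$ has dimension $\dim\widetilde N-q$, and the largest choice in $M''$ has dimension $q$. Since $s_i$ replaces the coordinate $\dim N_i$ by $\dim\widetilde N-\dim N_i$, both identities follow.

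In the setting of Section \ref{sec:fold}, perform these constructions at all vertices of the orbit $i$, no two of which are adjacent. They commute with $\psi$, and the largest and smallest extensions of a $\psi$-stable frame are $\psi$-stable. So the same count applies at each vertex of the orbit. If $k>0$, Galois descent again gives a submodule $S_i$.
\end{proof}

\begin{theorem}\label{thm:prep}
For every module $M$, the set $S(M)$ is saturated.
\end{theorem}

\begin{proof}
For a module $F$, let $\Gamma(F)$ be the semigroup generated by $S(F)$. We prove that the set
\[X=S(M)+\Gamma(F)=\bigcup_{l\geq0}S(M\oplus F^{\oplus l})\]
is saturated for all $M$ and $F$. The theorem is the case $F=0$. We use descending induction on the number of positive roots in $\Gamma(F)$.

If $\Gamma(F)$ contains every simple root, then $X=Q_+$ is saturated. Otherwise choose $\alpha_i\notin\Gamma(F)$. We have $\Gamma(F\oplus S_i)=\Gamma(F)+\N\alpha_i$. Lemma \ref{lem:reflect} applies to $F$ with $k=0$, and gives
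\[\Gamma(F'\oplus S_i)=s_i\Gamma(F)+\N\alpha_i.\]
Both semigroups contain more positive roots than $\Gamma(F)$, because $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$. Moreover,
\begin{align*}
X+\N\alpha_i&=S(M)+\Gamma(F\oplus S_i),\\
s_i(X-\N\alpha_i)&=S(M')+\Gamma(F'\oplus S_i)-k\alpha_i
\end{align*}
for some $k$. By induction, $X+\N\alpha_i$ and $X-\N\alpha_i$ are saturated.

Now let $e\in Q$ lie in the convex hull of $X$. Then $e$ belongs to both $X+\N\alpha_i$ and $X-\N\alpha_i$, so $X$ contains $e-p\alpha_i$ and $e+q\alpha_i$ for some $p,q\in\N$. These two points lie in $S(M\oplus F^{\oplus l})$ for large $l$. By Lemma \ref{lem:string}, so does $e$.
\end{proof}

Theorem \ref{thm:prep} supplies a class of saturated sets that is stable under the operations needed in the next section.

\begin{definition}
A nonempty set $X\subseteq Q$ is \newword{admissible} if its convex hull is a polyhedron and, for every finite $Y\subseteq X$, there are a module $M$ and $t\in Q$ with $Y\subseteq t+S(M)\subseteq X$.
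\end{definition}

Single points are admissible, as are translates of admissible sets.

\begin{corollary}\label{cor:admissible}
Let $X$ be admissible. Then $X$ is saturated, and $X+\N\alpha_i$ and $X-\N\alpha_i$ are admissible. If $X-\alpha_i\subseteq X$ or $X+\alpha_i\subseteq X$, then $s_iX$ is admissible.
\end{corollary}

\begin{proof}
Saturation follows from Theorem \ref{thm:prep}. The condition on convex hulls is preserved by all three operations. The identity
\[S(M\oplus S_i^{\oplus l})=S(M)+\{0,\alpha_i,\ldots,l\alpha_i\}\]
shows that $X\pm\N\alpha_i$ is admissible.

Suppose that $X-\alpha_i\subseteq X$ and that $Y\subseteq t+S(M)\subseteq X$ with $Y$ finite. By Lemma \ref{lem:reflect}, $s_iY$ lies in a set $t'+S(M')+\N\alpha_i\subseteq s_iX$. Hence it lies in $t'+S(M'\oplus S_i^{\oplus l})\subseteq s_iX$ for large $l$. The case $X+\alpha_i\subseteq X$ is the same, with $M''$ in place of $M'$.
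\end{proof}

\section{Newton Polytopes of Characters of Borel Modules}
\label{sec:borel}

We will apply the next theorem only when $X$ is a point, but the induction requires all admissible sets.

\begin{theorem}\label{thm:factor}
For every $d\in Q$ and every admissible set $X$,
\begin{equation}\label{eq:factor}
I_d(X)=\bigcap_{H\supseteq X}I_d(H),
\end{equation}
where $H$ runs over the half-spaces containing $X$.
\end{theorem}

\begin{proof}
The left side is always contained in the right side, and both are zero if $d\notin Q_+$. We use induction on $\hgt(d)$, for all $X$ at once.

If $d=0$, then $I_0(X)$ is $U_0$ when $0\in X$ and is zero otherwise. In the latter case $0$ is not in the convex hull of $X$, by Corollary \ref{cor:admissible}. This hull is closed, so some half-space contains $X$ but not $0$.

Let $d\in Q_+$ be nonzero. Since $(d,d)>0$, there is a simple root $\alpha$ with $(d,\alpha)>0$. Let $s$ be its reflection and $E=E_\alpha$. Both $d-\alpha$ and $sd$ have smaller height than $d$. Let $\UU\subseteq U$ be the enveloping algebra of the span of the $E_\beta$ with $\beta\neq\alpha$. The Poincar\'e--Birkhoff--Witt theorem gives
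\begin{equation}\label{eq:pbw}
U=\bigoplus_{k\geq0}E^k\,\UU=\bigoplus_{k\geq0}\UU E^k.
\end{equation}
The copy of $\mathfrak{sl}_2$ attached to $\alpha$ acts locally finitely on $\UU$ by derivations, through the adjoint action. A lift of $s$ acts as an algebra automorphism of $\UU$ that takes $\UU_x$ to $\UU_{sx}$.

\medskip\noindent
\emph{Step 1: \eqref{eq:factor} holds if $X-\alpha\subseteq X$ or $X+\alpha\subseteq X$.}
For $Y\subseteq Q$ and $c\in Q$, put $J_c(Y)=\sum_{y\in Y}\UU_{c-y}\UU_y$.

Suppose that $Y-\alpha\subseteq Y$. Write the right factor of $U_{c-y}U_y$ using the first decomposition in \eqref{eq:pbw}, and absorb the powers of $E$ into the left factor. This gives $I_c(Y)=\sum_{y\in Y}U_{c-y}\UU_y$. Decomposing the left factor in the same way yields
\begin{equation}\label{eq:down}
I_c(Y)=J_c(Y)\oplus E\,I_{c-\alpha}(Y)\quad\text{inside}\quad U_c=\UU_c\oplus E\,U_{c-\alpha}.
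\end{equation}
Symmetrically, if $Y+\alpha\subseteq Y$, then
\begin{equation}\label{eq:up}
I_c(Y)=J_c(Y)\oplus I_{c-\alpha}(Y-\alpha)\,E\quad\text{inside}\quad U_c=\UU_c\oplus U_{c-\alpha}E.
\end{equation}

Assume that $X-\alpha\subseteq X$. Every half-space $H\supseteq X$ then satisfies $H-\alpha\subseteq H$. By \eqref{eq:down} and the inductive hypothesis for $d-\alpha$, it remains to prove
\begin{equation}\label{eq:J}
J_d(X)=\bigcap_{H\supseteq X}J_d(H).
\end{equation}
The set $sX$ is admissible by Corollary \ref{cor:admissible}, and $sX+\alpha\subseteq sX$. By induction, \eqref{eq:factor} holds for $sd$ and $sX$. Taking the first summand in \eqref{eq:up}, we get $J_{sd}(sX)=\bigcap_{H\supseteq X}J_{sd}(sH)$. Applying the lift of $s$ gives \eqref{eq:J}. If instead $X+\alpha\subseteq X$, exchange the roles of \eqref{eq:down} and \eqref{eq:up}.

\medskip\noindent
\emph{Step 2: if $X^\pm=X\pm\N\alpha$, then $I_d(X^+)\cap I_d(X^-)=I_d(X)$.}
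Let $L=X+\mathbb Z\alpha$. Since $X$ is saturated, $X^+\cup X^-=L$ and $X^+\cap X^-=X$. Any two points $x,x+\alpha$ of $L$ lie together in $X^+$ or together in $X^-$. For $c\in Q$, let $R_c$ be the kernel of the multiplication map
\[\mathrm{m}:\ \bigoplus_{x\in L}U_{c-x}\otimes U_x\longrightarrow U_c.\]
We say that a tensor is \emph{supported on} $Y$ if its components with $x\notin Y$ vanish. For $Y=X$ or $Y=X-\alpha$, let $R_c^\pm(Y)$ consist of the elements of $R_c$ supported on $Y^\pm$. We claim that
\begin{equation}\label{eq:equiv}
I_c(Y^+)\cap I_c(Y^-)=I_c(Y)\quad\Longleftrightarrow\quad R_c=R_c^+(Y)+R_c^-(Y).
\end{equation}
Assume the left statement, and write an element of $R_c$ as $t^++t^-$ with $t^\pm$ supported on $Y^\pm$. Then $\mathrm m(t^+)=-\mathrm m(t^-)$ equals $\mathrm m(t)$ for some $t$ supported on $Y$. The tensors $t^+-t$ and $t^-+t$ give the required decomposition. Conversely, assume the right statement, and suppose that $\mathrm m(t^+)=\mathrm m(t^-)$ with $t^\pm$ supported on $Y^\pm$. Write $t^+-t^-=z^++z^-$ with $z^\pm\in R_c^\pm(Y)$. Then $t^+-z^+=t^-+z^-$ is supported on $Y$ and has the same image as $t^+$. This proves \eqref{eq:equiv}.

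A half-space containing $Y$ contains $Y^+$ or $Y^-$. The inductive hypothesis therefore gives the left statement in \eqref{eq:equiv} for $c=d-\alpha$ and both choices of $Y$. So the right statement holds in these cases.

Define $\ell(a\otimes b)=Ea\otimes b$ and $\rho(a\otimes b)=a\otimes bE$. Then
\[\ell R_{d-\alpha}^\pm(X)\subseteq R_d^\pm(X)\qquad\text{and}\qquad\rho R_{d-\alpha}^\pm(X-\alpha)\subseteq R_d^\pm(X).\]
Let $R^0\subseteq R_d$ be spanned by the homogeneous tensors $aE\otimes b-a\otimes Eb$. Each of these is supported on two consecutive points $x,x+\alpha$, so $R^0\subseteq R_d^+(X)+R_d^-(X)$. By \eqref{eq:equiv}, Step 2 will follow once we show that
\begin{equation}\label{eq:rel}
R_d=R^0+\ell R_{d-\alpha}+\rho R_{d-\alpha}.
\end{equation}

Let $\mathcal V=\bigoplus_{x\in L}\UU\otimes\UU_x$. By \eqref{eq:pbw}, any element of $R_d$ is congruent modulo $R^0$ to a sum $\sum_{k\geq0}\rho^kt_k$, where $t_k\in\mathcal V$ has total degree $d-k\alpha$. Since $\sum_k\mathrm m(t_k)E^k=0$, each $\mathrm m(t_k)$ is zero. The terms with $k\geq1$ thus lie in $\rho R_{d-\alpha}$.

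It remains to consider $t_0$. As $L$ is invariant under $\pm\alpha$, the space $\mathcal V$ is a locally finite $\mathfrak{sl}_2$-module for the diagonal action. The kernel of $\mathrm m$ on $\mathcal V$ is a submodule. Because $(d,\alpha)>0$, the vector $t_0$ has positive weight in this submodule. Hence $t_0=E\cdot t$ for some $t\in\mathcal V\cap R_{d-\alpha}$. Finally,
\[E\cdot(a\otimes b)=[E,a]\otimes b+a\otimes[E,b]=(\ell-\rho)(a\otimes b)-(aE\otimes b-a\otimes Eb),\]
so $t_0\equiv\ell t-\rho t$ modulo $R^0$. This proves \eqref{eq:rel}.

\medskip\noindent
\emph{Step 3.} Let $u$ belong to the right side of \eqref{eq:factor}. The sets $X^+$ and $X^-$ are admissible, and every half-space containing one of them contains $X$. By Step 1, $u$ lies in $I_d(X^+)\cap I_d(X^-)$. By Step 2, it lies in $I_d(X)$.
\end{proof}

\begin{corollary}\label{cor:chain}
If $u\in U_d$ factors through each of the points $x_1,\ldots,x_k$, then it factors through every point of $Q$ in their convex hull. In particular, $U_{ke}=(U_e)^k$ for all $e\in Q_+$ and $k\geq1$.
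\end{corollary}

\begin{proof}
A half-space containing a point of the convex hull contains some $x_j$, so Theorem \ref{thm:factor} applies. Every element of $U_{ke}$ factors through $0$ and $ke$, so $U_{ke}=U_{(k-1)e}U_e$.
\end{proof}

The finite type hypothesis cannot be dropped. For affine $\mathfrak{sl}_2$, with minimal imaginary root $\delta$, we have $\dim U_\delta=2$ and $\dim U_{2\delta}=6$.

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\{f_P\}$ be a polytopal basis of $A$, with dual basis $\{G_P\}$.
\begin{enumerate}
\item For $d,e\in Q$, the space $U_{d-e}U_e$ is spanned by the $G_P$ such that $P$ has weight $d$ and contains $e$.
\item Let $v$ be a vector of weight $\lambda$ in any Borel module. The weights of $Uv$ are exactly the lattice points of the polytopes $\lambda+P$ with $G_Pv\neq0$.
\item If $f=\sum_Pa_Pf_P$ is homogeneous, then $\supp(f)$ is the union of the sets $P\cap Q$ with $a_P\neq0$.
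\end{enumerate}
In particular, the character of $Uf_P$ has SNP, and its Newton polytope is a translate of $P$.
\end{theorem}

\begin{proof}
Fix $d$, and let $P$ run over the MV polytopes of weight $d$. Let $H=\{x:\gamma(x)\geq c\}$ be a half-space. If $P\cap H=\emptyset$, then $f_P$ vanishes on $I_d(H)$. Hence
\begin{equation}\label{eq:half}
I_d(H)\subseteq\operatorname{Span}\{G_P:\,P\cap H\neq\emptyset\}.
\end{equation}
Choose a convex order in which the positive roots with $\gamma(\beta)>0$ are $\beta_1,\ldots,\beta_k$. Apply Theorem \ref{thm:mv} to $\gamma-\varepsilon\hgt$ and let $\varepsilon\to0^+$. This shows that $\gamma$ attains its maximum on $P$ at $\mu_k(n(P))$. So if $P$ meets $H$, then $E^{n(P)}\in I_d(H)$. These monomials are linearly independent, and therefore \eqref{eq:half} is an equality.

A polytope $P$ meets every half-space containing $e$ if and only if $e\in P$. Theorem \ref{thm:factor} with $X=\{e\}$ now gives (1).

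If $G_Pv\neq0$ and $e\in P\cap Q$, then $G_P\in UU_e$ by (1), so $U_ev\neq0$. Conversely, if $U_ev\neq0$, then $G_Pv\neq0$ for some $P$ of weight $e$, and $e\in P$. This proves (2). Part (3) follows from (1), since $f(G_P)=a_P$.
\end{proof}

Parts (1) and (3) also show that the rank of the multiplication map $U_{d-e}\otimes U_e\to U_d$ is the number of MV polytopes of weight $d$ that contain $e$, and that cancellation between basis elements never removes a weight. We next treat tensor products, where Minkowski sums appear as they do in \cite{FMS}.

\begin{theorem}\label{thm:minkowski}
Let $P_1,\ldots,P_m$ be MV polytopes, and let $v=f_{P_1}\otimes\cdots\otimes f_{P_m}$ for a polytopal basis. Then
\[\{e\in Q:\,U_ev\neq0\}=\sum_{j=1}^m(P_j\cap Q)=\Bigl(\sum_{j=1}^mP_j\Bigr)\cap Q.\]
In particular, every lattice point in a Minkowski sum of MV polytopes is a sum of lattice points of the summands.
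\end{theorem}

\begin{proof}
The first set is contained in the second because $\supp(f_{P_j})\subseteq P_j$, and the second is contained in the third. Let $e$ be a lattice point of $\Pi=\sum_jP_j$. We must show that $U_ev\neq0$.

We first find a convex order adapted to $e$. Among all expressions $e=\sum_xp_xx$ as a convex combination of vertices of $\Pi$, choose one that maximizes $\sum_xp_x\hgt(x)^2$. Linear programming duality gives a linear functional $\theta$ and a constant $c$ such that $\hgt(y)^2\leq\theta(y)+c$ at all vertices $y$, with equality when $p_y>0$. By convexity the inequality holds on all of $\Pi$. For a vertex $x$ with $p_x>0$, put $\gamma_x=2\hgt(x)\hgt-\theta$. Then
\[\gamma_x(y)\leq\gamma_x(x)-(\hgt(y)-\hgt(x))^2\qquad\text{for all }y\in\Pi.\]
So $x$ maximizes $\gamma_x$ on $\Pi$, and all other maximizers have the same height as $x$. Therefore $x$ maximizes $\gamma_x+\varepsilon\hgt$ for all small $\varepsilon>0$.

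For small $\varepsilon$ these functionals vanish on no root. They differ from one another by multiples of $\hgt$, so the subsets of $\Phi^+$ on which they are positive are nested. Choose a convex order that has these subsets as initial segments, and put $n=\sum_jn(P_j)$. By Theorem \ref{thm:mv}, each $x$ with $p_x>0$ is one of the points $\mu_k(n)$. Corollary \ref{cor:chain} shows that $E^n$ factors through $e$. It is now enough to prove that $E^nv\neq0$.

For each $0\leq k\leq r$, fix a functional $\eta_k$ that is positive on $\beta_1,\ldots,\beta_k$ and negative on the other positive roots. Define a linear function on $\N^r$ by $h(a)=\sum_k\eta_k(\mu_k(a))$. If $f_P(E^a)\neq0$, then every $\mu_k(a)$ lies in $\supp(f_P)\subseteq P$. By Theorem \ref{thm:mv},
\begin{equation}\label{eq:tri}
f_P(E^a)\neq0\quad\Longrightarrow\quad h(a)<h(n(P))\ \text{ or }\ a=n(P).
\end{equation}
In each weight, the invertible matrix $\bigl(f_P(E^{n(P')})\bigr)_{P,P'}$ is thus triangular. Hence $f_P(E^{n(P)})\neq0$.

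Evaluate each tensor factor of $E^nv$ at $1\in U$. The result is a sum, with positive multinomial coefficients, of the products $\prod_jf_{P_j}(E^{a^j})$ over all decompositions $n=\sum_ja^j$. Since $\sum_jh(a^j)=\sum_jh(n(P_j))$, it follows from \eqref{eq:tri} that the only nonzero term has $a^j=n(P_j)$ for all $j$. So $E^nv\neq0$.
\end{proof}

\begin{corollary}\label{cor:demazure}
Let $v_1,\ldots,v_m$ be extremal weight vectors in irreducible $G$-modules. The character of $U(v_1\otimes\cdots\otimes v_m)$ has SNP, and its Newton polytope is the Minkowski sum of the weight polytopes of the Demazure modules $Uv_j$.
\end{corollary}

\begin{proof}
Embed each irreducible module in $A$ as in Section \ref{sec:bg}. Each $v_j$ becomes a multiple of an element of a polytopal basis, so Theorem \ref{thm:minkowski} applies.
\end{proof}

The case $m=1$ is the saturation conjecture of \cite{BJK}. For $G=\mathrm{GL}_n$ and a diagram with columns $D_1,\ldots,D_n$, take $v_j$ to be the wedge of the standard basis vectors indexed by $D_j$. The resulting module is dual to the flagged Weyl module, and we recover \cite[Theorem 7]{FMS}.

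We close with a geometric consequence. An \newword{MV cycle} $Z$ is a subvariety of the affine Grassmannian of the Langlands dual group. The torus fixed points $L_x$ of this Grassmannian are indexed by the weights $x$ of $G$, and the polytope of $Z$ is the convex hull of $\{x:L_x\in Z\}$ \cite{Anderson}. Translate $Z$ so that its polytope $P$ has lowest vertex $0$, and write $f_Z$ for the corresponding element of the MV basis. By \cite[Section 5]{BKK}, $E_{\alpha_i}f_Z$ is a linear combination of basis elements attached to MV cycles that are contained in $Z$, have the same highest fixed point, and have lowest fixed point $L_{\alpha_i}$.

\begin{corollary}\label{cor:cycles}
The torus fixed points of an MV cycle are exactly the points $L_e$ indexed by the lattice points $e$ of its polytope.
\end{corollary}

\begin{proof}
Every fixed point of $Z$ is indexed by a lattice point of $P$. Conversely, let $e\in P\cap Q$. By Theorem \ref{thm:main}, some monomial of degree $e$ in the $E_{\alpha_i}$ does not annihilate $f_Z$. Applying the rule above once for each letter, we obtain an MV cycle inside $Z$ whose lowest fixed point is $L_e$.
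\end{proof}

For the cycles attached to Demazure modules, Corollary \ref{cor:cycles} answers a question raised in \cite[Section 1.1]{BJK}.

\end{document}
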